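\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathbf U}
\newcommand{\bn}{\overline\nabla}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\qb}[2]{\genfrac[]{0pt}{}{#1}{#2}}

\title{Characters of Tilting Modules for Current Algebras of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

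\begin{document}

\begin{abstract}
We study the graded characters of the indecomposable tilting modules for the current algebra of an arbitrary simple Lie algebra. We prove a product formula for the generic characters. It is uniform in the type, and it also holds in the categories truncated from below in the grade. We compute the multiplicities exactly along simple root strings, with one node excepted in the non-simply laced types. We also compute them for all covering pairs of weights in the simply laced types, and for the fundamental weights of the orthogonal algebras. It follows that the description of tilting modules suggested by Bennett and Chari holds asymptotically in every type, but fails for every simple Lie algebra other than $\mathfrak{sl}_2$ and possibly $\mathfrak{sl}_3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite-dimensional complex simple Lie algebra and let $\g[t]=\g\otimes\C[t]$. Graded $\g[t]$-modules satisfy a BGG reciprocity~\cite{CI}, and they form one of the basic examples of an affine highest weight category~\cite{Kh,Kl}. The standard objects $\Delta(\lambda,r)$ are the local Weyl modules, and the costandard objects $\nabla(\lambda,r)$ are the duals of the global Weyl modules. Bennett and Chari~\cite{BC1} constructed the indecomposable tilting modules $T(\lambda,r)$. Bennett and Bianchi~\cite{BB} constructed their analogues $T(\lambda,r)(\Gamma)$ in the categories truncated to a set $\Gamma=P^+\times J$, with $J$ an interval of grades. See~\cite{BCKV} for a survey.

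These modules are built by repeated universal extensions, and the construction does not reveal their characters. For $\g=\mathfrak{sl}_2$ and $J=\Z$ the characters were found in~\cite{BC2}, and we know of no published formula for any other $\g$. For $\mathfrak{sl}_2$ the dual of $T(\lambda,r)$ is free over a polynomial ring $A_\lambda$, and its fibre is the dual local Weyl module. Bennett and Chari suggested in~\cite{BC2} that this might hold in general. The purpose of this paper is to obtain character formulas for every $\g$.

For $\ell\in\Z_+\cup\{\infty\}$, let $\Gamma_\ell=P^+\times[-\ell,\infty)$ and $T_\ell(\lambda)=T(\lambda,0)(\Gamma_\ell)$. The case $\ell=\infty$ is the untruncated one. The character of $T_\ell(\lambda)$ is determined by either of the families of series
\[
m^\nabla_{\lambda,\mu}=\sum_s[T_\ell(\lambda):\nabla(\mu,s)(\Gamma_\ell)]\,q^{-s},
\qquad
m^\Delta_{\lambda,\mu}=\sum_s[T_\ell(\lambda):\Delta(\mu,s)]\,q^{-s}.
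\]
We write $\lambda_i=\lambda(h_i)$ and $a_{ij}=\alpha_j(h_i)$, and $i\sim j$ means $a_{ij}<0$. Set $(q)_k=(1-q)\cdots(1-q^k)$. For $\beta=\sum b_i\alpha_i\in Q^+$, put
\[
d(\lambda,\beta)=\sum_i\lambda_ib_i-\sum_ib_i^2+\sum_{i<j,\ i\sim j}b_ib_j .
\]
Two series are congruent modulo $q^r$ if their coefficients agree in all degrees less than $r$. Our main result is the following.

\begin{Theorem}\label{main}
Let $\lambda$ and $\mu=\lambda-\beta$ be dominant, with $0\ne\beta\in Q^+$, and let $d=d(\lambda,\beta)$.
\begin{enumerate}
\item There is a constant $c$, depending only on $\g$ and $\beta$, with the following property. If $N=\min\{\ell,\lambda_i: i\in I\}\ge c$, then
\[
m^\nabla_{\lambda,\mu}\equiv\frac{q^{-d}}{\prod_i(q)_{b_i}},\qquad m^\Delta_{\lambda,\mu}\equiv0\pmod{q^{N-c-d}}.
\]
\item If $\g$ is simply laced, then for every $\lambda$ these congruences hold modulo $q^{e+1-d}$, where $e=\max\big(0,\min\{\ell,\lambda_i-2b_i:i\in I\}\big)$. In particular, every dominant $\mu\le\lambda$ occurs in the costandard filtration.
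\item Suppose that $\ell=\infty$, that $\beta=k\alpha_i$, and that $a_{ji}\ge-1$ for all $j$. Put $\lambda^{(i)}=\min_{j\sim i}\lambda_j$. Then
\[
m^\nabla_{\lambda,\mu}=q^{-k(\lambda_i-k)}\qb{\lambda^{(i)}+k}{k}_q .
\]
\end{enumerate}
\end{Theorem}

The hypothesis on $i$ in part (3) excludes only a long simple root adjacent to a short one. For $\mathfrak{sl}_2$ we have $\lambda^{(i)}=\infty$, and part (3) is the formula of~\cite{BC2}. In higher rank the multiplicity along an $\alpha_i$-string is not determined by the corresponding $\mathfrak{sl}_2$. It depends on the minimum of the neighbouring coordinates of $\lambda$.

The suggestion of Bennett and Chari implies that $m^\Delta_{\lambda,\mu}=0$ for $\mu\ne\lambda$. Part (1) says that this vanishing holds asymptotically in every type. We show in Corollary~\ref{false} that it fails for every $\g$ other than $\mathfrak{sl}_2$ and possibly $\mathfrak{sl}_3$.

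We do not obtain a formula for every coefficient of every $m^\nabla_{\lambda,\mu}$. Corollary~\ref{false} identifies an obstacle. For other highest weight categories, tilting characters are given by stalks of intersection cohomology or parity complexes~\cite{So,Yun,AMRW}, whose equivariant stalks and costalks are free modules. Outside types $A$ and $C$ the corresponding freeness fails for current algebras.

The proofs compare the dual of $T_\ell(\lambda)$ with the $A_\lambda$-linear dual of the global Weyl module. For simply laced $\g$, modules of the latter kind are studied geometrically in~\cite{DFF}. The comparison uses the familiar test for direct summands of a tilting module (compare~\cite{AST}). For part (3) we introduce a functor which adjoins a neighbouring node to a rank one module, and we prove that it preserves tilting modules.

Section~\ref{s2} fixes notation and recalls the results that we use. Section~\ref{s3} states the theorem on covering pairs and proves the homological lemmas. Parts (1) and (2) of Theorem~\ref{main} are proved in Section~\ref{s4}, and part (3) in Section~\ref{s5}. Section~\ref{s6} treats covering pairs. Section~\ref{s7} constructs the fundamental tilting modules for the orthogonal algebras. An index of notation follows.

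\section{Preliminaries}\label{s2}

\subsection{Simple Lie algebras and current algebras}
Fix a triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$ and Chevalley generators $x_i^\pm,h_i$, $i\in I$. All modules are graded, have finite-dimensional graded components $M[s]$, and have finitely many weights. We put $H(M)=\sum_s\dim M[s]\,q^s$, and $\ch$ denotes the graded character in the same variable.

Let $\Lambda=\U(\h\otimes t\C[t])$, with augmentation ideal $\m$. On a weight space $M_\nu$ define
\[
\psi_i(z)=z^{\nu_i}\exp\Big(-\sum_{r\ge1}(h_i\otimes t^r)z^{-r}/r\Big).
\]
Let $A_k$ be the ring of symmetric polynomials in $k$ variables. We regard it as the coordinate ring of the space of monic polynomials of degree $k$. For $\nu\in P^+$ set $A_\nu=\bigotimes_iA_{\nu_i}$. This is the quotient of $\Lambda$ by the condition that every $\psi_i(z)$ be a polynomial, and $h_i\otimes t^r$ maps to the $r$-th power sum $P_{i,r}$ of the $i$-th factor.

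Let $\sigma$ be the anti-automorphism of $\g[t]$ which exchanges $x_i^+\otimes t^r$ with $x_i^-\otimes t^r$ and fixes $\h[t]$. Let $M^\vee$ be the graded dual of $M$, with the action defined by $\sigma$. This duality preserves weights and negates grades. For $\nu\in P^+$ set
\[
M^+_\nu=\{v\in M_\nu:\n^+[t]v=0\},\qquad M^-_\nu=M_\nu/(\n^-[t]M)_\nu,\qquad \overline M_\nu=M^-_\nu/\m M^-_\nu .
\]
Both $M^+_\nu$ and $M^-_\nu$ are $A_\nu$-modules~\cite{CP,CFK}.

\subsection{Local and global Weyl modules}
The global Weyl module $W(\nu)$ is generated by a vector $w_\nu$ of weight $\nu$ and grade zero, subject to $\n^+[t]w_\nu=0$ and $(x_i^-)^{\nu_i+1}w_\nu=0$. It is a $(\g[t],A_\nu)$-bimodule which is free of finite rank over $A_\nu$. Its fibre at the origin is the local Weyl module $\Delta(\nu)$ \cite{CP,CFK,FL,Na1}. Up to a grade shift, $\nabla(\nu,s)$ is $W(\nu)^\vee$. We put $\bn(\nu)=\Delta(\nu)^\vee$.

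For a graded $A_\nu$-module $Y$ let $\D(\nu,Y)=\Hom_{A_\nu}(W(\nu),Y)$, with the action defined by $\sigma$. Write $\D(\nu)=\D(\nu,A_\nu)$. Then $\ch\D(\nu,Y)=H(Y)\ch\bn(\nu)$. Allowing maps of all degrees, the defining relations of $W(\nu)$ give
\begin{equation}\label{univ}
\Hom(W(\nu),M)=M^+_\nu,\qquad \Hom(M,\D(\nu,Y))=\Hom_{A_\nu}(M^-_\nu,Y).
\end{equation}
In particular, $\D(\nu,Y)^+_\mu=0$ for $\mu\ne\nu$.

For $\gamma=\sum c_i\alpha_i\in Q^+$ let $B_\gamma=\bigotimes_iA_{c_i}$, and denote its power sums by $p_{i,r}$. Take a word $(i_1,\dots,i_b)$ with $\sum_a\alpha_{i_a}=\gamma$. We identify the monomial $y_1^{k_1}\cdots y_b^{k_b}$ with the vector $(x^-_{i_1}\otimes t^{k_1})\cdots(x^-_{i_b}\otimes t^{k_b})w_\lambda$.

\begin{Lemma}\label{basic}\quad
\begin{enumerate}
\item The ring $B_\gamma$ acts on $W(\lambda)_{\lambda-\gamma}$, with $p_{j,r}$ acting as multiplication by $\sum_{i_a=j}y_a^r$. On this space, and on $\D(\lambda)_{\lambda-\gamma}$, the element $h_i\otimes t^r$ acts as $P_{i,r}-\sum_ja_{ij}p_{j,r}$.
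\item We have $\Delta(\lambda)=\U(\n^-[t])/\sum_i\U(\n^-[t])R_i$, where $R_i$ is a space of polynomials in the $x_i^-\otimes t^k$ which depends only on $\lambda_i$.
\item Let $S\subset I$, and let $W_S(\lambda)$ be the global Weyl module for the corresponding semisimple subalgebra. The sum of the spaces $W(\lambda)_{\lambda-\gamma}$, with $\gamma$ supported on $S$, is $W_S(\lambda)\otimes\bigotimes_{j\notin S}A_{\lambda_j}$. The same statement holds for $\D(\lambda)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The formula in (1) follows from $[h_i\otimes t^r,x_j^-\otimes t^k]=-a_{ij}\,x_j^-\otimes t^{r+k}$. Since the Cartan matrix is invertible, the formula also shows that the operators $p_{j,r}$ are well defined.

For (2), consider the module $\U(\n^-[t])w$ induced from the character $\lambda$ of $\h[t]\oplus\n^+[t]$. The subspace $\C[x_i^-\otimes t^k:k\ge0]w$ is killed by $x_j^+\otimes t^r$ for $j\ne i$. Each element of $\h\otimes t^r$, $r>0$, acts on it as a multiple of $h_i\otimes t^r$. Hence $\U(\h[t]\oplus\n^+[t])(x_i^-)^{\lambda_i+1}w=R_iw$ can be computed inside $\mathfrak{sl}_2[t]$.

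In (3) the tensor product maps onto the sum of weight spaces. Both are free over $A_\lambda$, and their ranks agree by (2). The statement for $\D(\lambda)$ follows by duality.
\end{proof}

\subsection{Tilting modules in the truncated categories}
We use the following results of \cite[Sections 4--6]{BB}, for $\Gamma=\Gamma_\ell$.
\begin{enumerate}
\item[(T1)] The module $T=T(\nu,r)(\Gamma)$ is indecomposable and its weights are at most $\nu$. We have $\dim T[r]_\nu=1$, and $T[s]_\nu=0$ for $s>r$. It is the union of finite-dimensional submodules $\Delta(\nu,r)=M_0\subset M_1\subset\cdots$, whose successive quotients are sums of standard modules. Every endomorphism of $T$ is invertible or locally nilpotent. Every tilting module is a direct sum of such modules.
\item[(T2)] If $M$ has a standard filtration and $M'$ has a costandard filtration, then $\Ext^1(M,M')=0$. The filtration multiplicities are $\dim\Hom(M,\nabla(\mu,s)(\Gamma))$ and $\dim\Hom(\Delta(\mu,s),M')$, respectively.
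\item[(T3)] A costandard filtration can be rearranged into a finite one, in which each quotient is a direct sum of costandard modules of a single highest weight and the larger weights lie on top. Moreover $\Ext^1(\Delta(\lambda,s),\Delta(\nu,s'))=0$ for $\nu<\lambda$.
\end{enumerate}
From now on we fix $\lambda$ and $\ell$ and work with $\T=T_\ell(\lambda)^\vee$. Its grades are bounded below. By (T2),
\begin{equation}\label{mult}
m^\nabla_{\lambda,\mu}=H(\overline\T_\mu),\qquad m^\Delta_{\lambda,\mu}=H(\T^+_\mu).
\end{equation}

\section{Covering pairs and some homological results}\label{s3}

\subsection{The statement for covering pairs}
We say that $\lambda$ covers $\mu$ if $\mu<\lambda$ and no dominant weight lies strictly between them. Suppose that $\g$ is simply laced. By~\cite{St}, the difference $\lambda-\mu$ is then a simple root, or the highest root of a connected subdiagram on which $\mu$ vanishes. Write $[e]=(1-q^e)/(1-q)$, with $[\infty]=1/(1-q)$, and $(q)_\mu=\prod_j(q)_{\mu_j}$.

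\begin{Theorem}\label{cover}
Let $\g\ne\mathfrak{sl}_2$ and $\ell=\infty$, and suppose that $\lambda$ covers $\mu$.
\begin{enumerate}
\item Let $\g$ be arbitrary and $\mu=\lambda-\alpha_i$. Let $e_1\le\dots\le e_v$ be the list of the numbers $\lambda_j+r$, where $j\sim i$ and $1\le r\le-a_{ji}$. Then
\[
m^\nabla_{\lambda,\mu}=q^{1-\lambda_i}[e_1],\qquad
(q)_\mu\,m^\Delta_{\lambda,\mu}=q^{1-\lambda_i}[e_1]\Big(1-\prod_{r=2}^v(1-q^{e_r})\Big).
\]
\item Let $\g$ be simply laced, and let $\lambda-\mu$ be the highest root of a connected subdiagram $S$ with $|S|\ge2$. Let $e$ be the minimum of $\lambda_l+1$ over the nodes $l\notin S$ adjacent to $S$, with $e=\infty$ if $S=I$. Then
\[
m^\nabla_{\lambda,\mu}=\begin{cases}q^{-1}[e]&\text{if $S$ has type $D$ or $E$},\\ q^{-1}\big((1+q)[e]-\varepsilon q^e\big)&\text{if $S$ has type $A$}.\end{cases}
\]
Here $\varepsilon=1$ if the minimum is attained at two nodes which are attached to different nodes of $S$, and $\varepsilon=0$ otherwise.
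\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{false}
Let $\ell=\infty$.
\begin{enumerate}
\item If $\g\ne\mathfrak{sl}_2,\mathfrak{sl}_3$, then for some $i$ the module $T(2\omega_i,0)^\vee$ is not a free $A_{2\omega_i}$-module with fibre a dual local Weyl module.
\item If $\g$ is not of type $A$ or $C$, then for some $\lambda$ and $\mu$ the $A_\mu$-module $\T^+_\mu$ is not free.
\end{enumerate}
\end{Corollary}

\begin{proof}
Take $\lambda=2\omega_i$ and $\mu=\lambda-\alpha_i$. In case (1) we can choose $i$ with $v\ge2$. Then $m^\Delta_{\lambda,\mu}\ne0$, so $\ch\T$ is not a multiple of $\ch\bn(\lambda)$. In case (2) we can choose $i$ with $v=3$. Then the polynomial $(q)_\mu H(\T^+_\mu)$ has leading coefficient $-1$.
\end{proof}

\subsection{Initial homological results}

\begin{Lemma}\label{minimal}
The natural map $\T^+_\nu[s]\to\overline\T_\nu[s]$ is zero unless $(\nu,s)=(\lambda,0)$.
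\end{Lemma}

\begin{proof}
Put $T=T_\ell(\lambda)$. If the map is nonzero, then duality gives a nonzero composite
\[
\Delta(\nu,-s)\to T\to\nabla(\nu,-s)(\Gamma).
\]
Let $T'=T(\nu,-s)(\Gamma)$. By (T1) and (T3), $T'$ contains $\Delta(\nu,-s)$, and the quotient has a standard filtration. Also $T'$ maps onto $\nabla(\nu,-s)(\Gamma)$, and the kernel has a costandard filtration. By (T2) the two given maps extend and lift to maps $T'\to T\to T'$. Their composite is nonzero on the line $T'[-s]_\nu$, so it is invertible by (T1). Hence $T'$ is a summand of $T$, and $(\nu,s)=(\lambda,0)$.
\end{proof}

Let $A_\lambda^{>\ell}$ be the ideal of elements of grade greater than $\ell$. Set $\D_\ell=\D(\lambda,A_\lambda/A_\lambda^{>\ell})$, which is $\D(\lambda)/A_\lambda^{>\ell}\D(\lambda)$.

\begin{Proposition}\label{seq}
There is an exact sequence $0\to K\to\T\to\D_\ell\to0$ with $K_\lambda=0$. For $\nu<\lambda$ we have $K^+_\nu=\T^+_\nu$, and
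\begin{equation}\label{chK}
\ch K=\sum_{\nu<\lambda}H(K^+_\nu)\ch\bn(\nu).
\end{equation}
\end{Proposition}

\begin{proof}
Since $\T_\lambda=\T^+_\lambda$, Lemma~\ref{minimal} shows that $\overline\T_\lambda$ is one-dimensional. So $T=T_\ell(\lambda)$ has exactly one costandard factor of highest weight $\lambda$, and $\T_\lambda\cong A_\lambda/A_\lambda^{>\ell}$.

Let $M_k\subset T$ be as in (T1). By (T3), the submodule generated by $(M_k)_\lambda$ is filtered by $\dim(M_k)_\lambda$ shifts of $\Delta(\lambda)$. It is a quotient of $W(\lambda)\otimes_{A_\lambda}(M_k)_\lambda$, which has the same dimension. Hence $W(\lambda)\otimes_{A_\lambda}T_\lambda\to T$ is injective. Its dual is a surjection $\T\to\D_\ell$.

For $\nu<\lambda$ we have $(\D_\ell)^+_\nu=0$, so $K^+_\nu=\T^+_\nu$. Now \eqref{chK} follows from \eqref{mult}.
\end{proof}

We call a graded $\Lambda$-module \emph{free up to grade $s$} if it receives a map from a free $\Lambda$-module which is bijective in all grades at most $s$.

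\begin{Lemma}\label{step}
Let $\nu<\lambda$ be dominant and let $s\in\Z$. Suppose that
\begin{enumerate}
\item[(a)] $K_\nu=K^+_\nu$ in all grades at most $s$;
\item[(b)] $(\n^-[t]\T)_\nu=0$ in all grades at most $s$;
\item[(c)] $(\D_\ell)_\nu$ is free up to grade $s$.
\end{enumerate}
Then in all grades at most $s$ we have $K_\nu=0$ and $\overline\T_\nu=(\D_\ell)_\nu/\m(\D_\ell)_\nu$.
\end{Lemma}

\begin{proof}
Lift the map in (c) to $\T_\nu$, and let $E$ be its image. In grades at most $s$ we have $\T_\nu=K_\nu\oplus E$. Suppose that $0\ne v\in K_\nu$ has minimal grade, and that this grade is at most $s$. Then $v\notin\m\T_\nu$, because in this grade $\m K_\nu=0$ and $K_\nu\cap E=0$. By (b), $v$ has nonzero image in $\overline\T_\nu$. By (a), $v\in\T^+_\nu$. This contradicts Lemma~\ref{minimal}. So $K_\nu$ vanishes in these grades, and the last assertion follows from (b).
\end{proof}

\section{Proof of Theorem~\ref{main}(1) and (2)}\label{s4}

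\subsection{The top grades of a local Weyl module}

\begin{Lemma}\label{top}
Let $\gamma=\sum c_i\alpha_i\in Q^+$, and put $\nu=\lambda-\gamma$ and $d=d(\lambda,\gamma)$. There is an element $\varphi\in\bn(\lambda)_\nu[-d]$ such that the map $\iota:B_\gamma\to\bn(\lambda)_\nu$, $F\mapsto F\varphi$, has the following properties.
\begin{enumerate}
\item It is injective on $B_\gamma[e]$ if $e\le\lambda_i-2c_i+1$ for all $i$ with $c_i>0$.
\item There is a constant $c$, depending only on $\g$ and $\gamma$, such that if $N_0=\min_i\lambda_i\ge c$, then $\iota$ is bijective in the grades of $\bn(\lambda)_\nu$ which are at most $N_0-c-d$.
\item If $\g$ is simply laced, then $\iota$ is surjective, and $\varphi\ne0$ when $\nu$ is dominant.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\g^\circ$ be the simply laced algebra whose Dynkin diagram has the same underlying graph as that of $\g$. Denote its Cartan matrix by $(a^\circ_{ij})$, and use the same coordinates $\lambda_i$ and $c_i$ for its weights. The Serre relations of $\g^\circ$ imply those of $\g$. By Lemma~\ref{basic}(2), $\Delta(\lambda)$ therefore maps onto the local Weyl module $\Delta^\circ(\lambda)$ of $\g^\circ$. This map is compatible with the grading and with the monomials in the $y_a$.

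Let $V=\operatorname{Sym}(\h^\circ\otimes t^{-1}\C[t^{-1}])\otimes\C[P^\circ]$ be the Frenkel--Kac realization of the sum of the level one modules for the affinization of $\g^\circ$~\cite{FK}. The vector $e^\lambda$ generates the Demazure module $\Delta^\circ(\lambda)$ \cite{FL}. Let $\varphi$ be the functional on $\Delta(\lambda)_\nu$ which takes the coefficient of $1\otimes e^{\lambda-\gamma}$. Fix a word $(i_1,\dots,i_b)$ of weight $\gamma$. For a polynomial $g(y)$, the product formula for vertex operators gives
\begin{equation}\label{res}
\varphi(g)=\pm\Res_{y_1,\dots,y_b}\ g(y)\prod_ay_a^{-\lambda_{i_a}}\prod_{a<a'}(y_a-y_{a'})^{a^\circ_{i_ai_{a'}}}.
\end{equation}
The expansion is taken in the region $|y_1|>\dots>|y_b|$, and the sign depends only on the word. The residue vanishes on homogeneous $g$ unless $\deg g=d$. So $\varphi$ has grade $-d$.

(1) Let $0\ne F\in B_\gamma[e]$, and put $G=F\prod(y_a-y_{a'})^2$, the product being over the pairs $a<a'$ with $i_a=i_{a'}$. The degree of $G$ in $y_a$ is at most $\lambda_{i_a}-1$. Choose a monomial $\prod y_a^{k_a}$ which occurs in $G$, and take
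\[
g=\prod_ay_a^{\lambda_{i_a}-1-k_a}\prod_{a<a',\ i_a\sim i_{a'}}(y_a-y_{a'}).
\]
Then $\varphi(Fg)\ne0$ by \eqref{res}.

(2) We use the fermionic formula of~\cite{HKOTY} for the local Weyl module. It is proved in \cite{AK,DFK} for fusion products of Kirillov--Reshetikhin modules, and these include $\Delta(\lambda)$ by \cite{FL,Na1}; see also~\cite{Na2}. For $N_0$ large it states that
\[
\sum_s[\Delta(\lambda)[s]:V(\nu)]\,q^s=\sum_{\mathbf m}q^{\kappa(\mathbf m)}\prod_{i,k}\qb{\lambda_i-\pi_{i,k}(\mathbf m)+m_{i,k}}{m_{i,k}}_q .
\]
The sum is over the families of nonnegative integers $m_{i,k}$, $k\ge1$, with $\sum_kk\,m_{i,k}=c_i$. The integers $\kappa(\mathbf m)$ and $\pi_{i,k}(\mathbf m)$ do not depend on $\lambda$, and $\sum\pi_{i,k}m_{i,k}=2\kappa(\mathbf m)$. So the term indexed by $\mathbf m$ has degree $\sum_{i,k}\lambda_im_{i,k}-\kappa(\mathbf m)$.

For the family with $m_{i,1}=c_i$ for all $i$, we have $\kappa=\sum c_i^2-\sum_{i<j,\,i\sim j}c_ic_j$. This term has degree $d$. Its top $N_0-O(1)$ coefficients, read downwards, are the first coefficients of $1/\prod(q)_{c_i}$. Every other term has degree at most $d-N_0+O(1)$. The same bound holds for the multiplicity of $V(\lambda-\gamma')$ when $\gamma'<\gamma$. Thus $H(\bn(\lambda)_\nu)$ agrees with $q^{-d}H(B_\gamma)$ in degrees at most $N_0-d-O(1)$. Now (2) follows from (1).

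(3) Here $\Delta(\lambda)\subset V$. The graded dual of $V_\nu$ is generated over $\Lambda$ by the coefficient of $1\otimes e^\nu$, so $\iota$ is surjective. If $\nu\le\lambda$ is dominant, then the extremal vector $e^\nu$ lies in the Demazure module generated by $e^\lambda$. Hence $\varphi\ne0$.
\end{proof}

\begin{Corollary}\label{free}
Let $0\le e\le\min\{\ell,\lambda_i:i\in I\}$, and suppose that $\iota$ is bijective in grades at most $e-d$. Then $(\D_\ell)_\nu$ is free up to grade $e-d$, on generators with Hilbert series $q^{-d}/\prod(q)_{c_i}$.
\end{Corollary}

\begin{proof}
Lift $\varphi$ to a homogeneous element of $\D(\lambda)_\nu$. The resulting map $A_\lambda\otimes B_\gamma\to\D(\lambda)_\nu$ is a map of free $A_\lambda$-modules, and it reduces to $\iota$ at the origin. So it is bijective in grades at most $e-d$. In these grades $\D(\lambda)_\nu=(\D_\ell)_\nu$, because $e\le\ell$.

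By Lemma~\ref{basic}(1), $\Lambda$ acts through the $B_\gamma$-algebra map
\[
\Lambda\otimes B_\gamma\to A_\lambda\otimes B_\gamma,\qquad h_i\otimes t^r\mapsto P_{i,r}-\sum_ja_{ij}p_{j,r}.
\]
The $P_{i,r}$ with $r\le\lambda_i$ freely generate $A_\lambda$. Hence this map is bijective in degrees at most $e$.
\end{proof}

\subsection{The generic formula}
We prove Theorem~\ref{main}(1). The symbol $O(1)$ denotes a quantity bounded in terms of $\g$ and $\beta$. We take $N$ so large that $\lambda-\gamma$ is dominant, with large coordinates, for all $0\le\gamma\le\beta$. For $\gamma=\sum c_i\alpha_i$ put $D(\gamma)=\sum\lambda_ic_i$, so that $d(\lambda,\gamma)=D(\gamma)+O(1)$. Lemma~\ref{top}(2), applied to $\lambda-\gamma'$, shows that for $0\le\gamma'\le\gamma\le\beta$,
\begin{equation}\label{low}
\bn(\lambda-\gamma')_{\lambda-\gamma}\ \text{ lies in grades at least }\ -D(\gamma-\gamma')-O(1).
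\end{equation}

We show by induction on $\gamma$ that $K_{\lambda-\gamma}$ vanishes in grades at most $N-D(\gamma)-O(1)$. This is clear for $\gamma=0$. Let $\gamma>0$ and $\nu=\lambda-\gamma$. We check the hypotheses of Lemma~\ref{step} for a suitable $s=N-D(\gamma)-O(1)$.

Consider in \eqref{chK} the term of highest weight $\lambda-\gamma'$, where $0<\gamma'<\gamma$. By the inductive hypothesis and \eqref{low}, it contributes to $K_\nu$ only in grades greater than
\[
N-D(\gamma')-D(\gamma-\gamma')-O(1)=N-D(\gamma)-O(1).
\]
This gives (a).

The space $\T_{\nu+\alpha_i}$ is zero unless $\gamma\ge\alpha_i$. In that case \eqref{low} and the inductive hypothesis show that it lies in grades at least
\[
-D(\gamma-\alpha_i)-O(1)\ge N-D(\gamma)-O(1).
\]
Since $\n^-[t]$ is generated by the elements $x_i^-\otimes t^r$, $r\ge0$, this gives (b).

Hypothesis (c) follows from Lemma~\ref{top}(2) and Corollary~\ref{free}. Lemma~\ref{step} completes the induction. For $\gamma=\beta$ it gives both congruences, by \eqref{mult} and Corollary~\ref{free}.\qed

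\subsection{The simply laced case}
We prove Theorem~\ref{main}(2). Normalize the invariant form by $(\alpha_i,\alpha_i)=2$. Then
\[
d(\lambda,\lambda-\nu)=\tfrac12\big((\lambda,\lambda)-(\nu,\nu)\big).
\]
Define the \emph{excess} of a vector of weight $\nu$ and grade $s$ to be $s+d(\lambda,\lambda-\nu)$. By Lemma~\ref{top}(3), every vector in a shift of $\bn(\nu')$ has excess at least that of its highest weight vector. In particular, $\D_\ell$ has nonnegative excess.

We show by descending induction on the dominant weights $\nu$ with $\mu\le\nu\le\lambda$ that $K_\nu$ has no nonzero vector of excess at most $e$. Apply Lemma~\ref{step} with $s=e-d(\lambda,\lambda-\nu)$.

Hypothesis (a) follows from \eqref{chK} and the inductive hypothesis. For the same reason $K_{\nu+\alpha_i}$ has positive excess, so $\T_{\nu+\alpha_i}$ has nonnegative excess. The operator $x_i^-\otimes t^r$ from $\T_{\nu+\alpha_i}$ to $\T_\nu$ raises the excess by $r+\nu_i+1$. Since $\nu_i\ge\max(0,\lambda_i-2b_i)\ge e$, we obtain (b). Hypothesis (c) follows from Corollary~\ref{free}, using Lemma~\ref{top}(1) and (3) if $e>0$, and Lemma~\ref{top}(3) if $e=0$. This completes the induction, and the case $\nu=\mu$ gives the congruences.\qed

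\section{Proof of Theorem~\ref{main}(3)}\label{s5}

In this section $\ell=\infty$, and $\s\cong\mathfrak{sl}_2$ is the subalgebra attached to the node $i$.

\subsection{The rank one case}
For $n\ge0$, let $W(n)$, $\bn(n)$ and $X(n)=\D(n)$ denote the modules for $\s[t]$. We use the following facts from~\cite{BC2}. We have $W(n)=S^n(\C^2[t])$, and $\Hom(W(n'),W(n))=0$ for $n'\ne n$. The dual of the indecomposable tilting module is $X(n)$, which is a shift of $\bigwedge^n(\C^2[t])$. In particular $\Ext^1(X(n),X(n'))=0$ for all shifts. Finally,
\begin{equation}\label{sl2}
\ch X(n)=\sum_{0\le k\le n/2}\frac{q^{-k(n-k)}}{(q)_k}\ch W(n-2k).
\end{equation}

For an $\s[t]$-module $M$ with weights in $n-2\Z_+$, we write $M_k$ and $M_k^\pm$ for the spaces of weight $n-2k$. Let $M^{(k)}$ be the submodule generated by $M_0,\dots,M_k$.

The spaces $W(n)_k$ and $X(n)_k$ are free of rank one over $A_k\otimes A_{n-k}$, and the generator of $X(n)_k$ has grade $-k(n-k)$. Let $S$ and $\widetilde S$ be the universal monic polynomials of degrees $k$ and $n-k$. Then $A_n$ acts through $S\widetilde S$, and $\psi_i=\widetilde S/S$. Since $\psi_i$ is a polynomial on $X(n)^-_k$, this space is a quotient of the ring of the locus $S\mid\widetilde S$. Comparing with \eqref{sl2}, we obtain
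\begin{equation}\label{Xminus}
X(n)^-_k\cong A_k\otimes A_{n-2k},\qquad\text{with coordinates $S$ and $\widetilde S/S$}.
\end{equation}

\begin{Lemma}\label{wfilt}
Suppose that each $M^-_k$ is free over $A_{n-2k}$. Then
\[
M^{(k)}/M^{(k-1)}\cong W(n-2k)\otimes_{A_{n-2k}}M^-_k,
\]
and the map $M^+_k\to M^-_k$ is injective.
\end{Lemma}

\begin{proof}
The quotient is generated by its top weight space, which is $M_k^-$. So the tensor product maps onto it. A nonzero kernel would contain a highest weight vector of smaller weight, which is impossible because $\Hom(W(n'),W(n-2k))=0$ for $n'\ne n-2k$. For the same reason $M^+_k\cap M^{(k-1)}=0$.
\end{proof}

\subsection{Adjoining a neighbouring node}
Let $j\sim i$ with $a_{ji}=-1$. The element $h'=h_j+\frac12h_i$ commutes with $\s$. Fix $L\ge0$. For $M$ as above, form the $(\s[t]+h_j[t])$-module $M\otimes\U(h'\otimes t\C[t])$, in which $h_j$ acts by $L+k$ on the $k$-th weight space. Define $F_LM$ to be its largest quotient on which $\psi_j(z)$ is a polynomial on every weight space. This is a functor which commutes with direct sums.

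\begin{Proposition}\label{F}\quad
\begin{enumerate}
\item For $k\le n/2$ we have $(F_LM)^-_k\cong M^-_k\otimes A_{L+k}$, naturally in $M$. Here $\psi_j$ is the universal polynomial of the second factor.
\item As an $\s[t]$-module, $F_LX(n)$ is a direct sum of shifts of the modules $X(n-2k)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Put $Y=M^-_k\otimes A_{L+k}$. There is an evident surjection $Y\to(F_LM)^-_k$. Make $W'=W(n-2k)\otimes A_{L+k}$ a module for $\s[t]+h_j[t]$ by letting $\psi_j$ act on its top weight space as the universal polynomial $\Phi$. On any other weight space $\psi_j$ is $\Phi$ times the polynomial $S$ of that space. So $\psi_j$ is a polynomial on all weight spaces of $W'$, and hence on all weight spaces of
\[
M'=\Hom_{A_{n-2k}\otimes A_{L+k}}(W',Y).
\]
By \eqref{univ}, the map $M^-_k\to Y$ comes from an $\s[t]$-map $M\to M'$. This map extends to $F_LM$, and it induces the inverse surjection $(F_LM)^-_k\to Y$.

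(2) Put $M=F_LX(n)$. By (1), \eqref{Xminus} and Lemma~\ref{wfilt},
\begin{equation}\label{chM}
\ch M=\sum_k\frac{q^{-k(n-k)}}{(q)_k(q)_{L+k}}\ch W(n-2k).
\end{equation}
We next bound $M^+_k$, for $1\le k\le n/2$. The space $M_k$ is a cyclic module over the ring
\[
\mathcal R=A_k\otimes A_{n-k}\otimes A_{L+k}.
\]
The points of this ring are the triples of monic polynomials $(S,\widetilde S,\Psi)$, where $\Psi=\psi_j$. Write $M_k=\mathcal R/\mathcal I$.

For $l\le k$, let $C_l$ be the irreducible variety of triples $(PR,P\widetilde R,\Phi R)$ with $\deg P=l$. It is the support of $(M^{(l)}/M^{(l-1)})_k$. Indeed, on this space we have
\[
S\widetilde S=P^2R\widetilde R,\qquad \psi_i=\widetilde R/R,\qquad \psi_j=\Phi R,
\]
where $P$ and $\Phi$ are the coordinates on $M^-_l$ coming from $A_l$ and $A_{L+l}$, and $R,\widetilde R$ are the coordinates on $W(n-2l)_{k-l}$. Hence $\mathcal I$ vanishes on $C_{k-1}$. Moreover $M^-_k$ is the polynomial ring $\C[C_k]$.

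Let $f\in\mathcal R$ represent an element of $M^+_k$. Then $\psi_i=\widetilde S/S$ acts on this element as a polynomial. But $S$ does not divide $\widetilde S$ at a general point of $C_{k-1}$. So $f$ vanishes on $C_{k-1}$.

The variety $C_{k-1}$ contains the hypersurface of $C_k$ on which $S$ and $\Psi$ have a common root $y$. To see this, take $R=z-y$. Hence the image of $f$ in $\C[C_k]$ is divisible by the resultant $\rho_k$ of $S$ and $\Psi$, which has degree $k(L+k)$. Setting $\rho_0=1$ and using Lemma~\ref{wfilt}, we obtain
\begin{equation}\label{bound}
M^+_k\subset\rho_kM^-_k,\qquad H(M^+_k)\le\frac{q^{-k(n-k)+k(L+k)}}{(q)_{n-2k}(q)_k(q)_{L+k}} .
\end{equation}
Inequalities between series are understood coefficientwise.

Let $N_k$ be the largest submodule of $M$ with weights at most $n-2k$. Its space of weight $n-2k$ is $M^+_k$. By \eqref{univ} there is a map $N_k\to\D(n-2k,M^+_k)$, and its kernel is $N_{k+1}$. Therefore
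\begin{equation}\label{squeeze}
\ch M\le\sum_lH(M^+_l)\ch\bn(n-2l)\le\sum_l\frac{q^{-l(n-l)+l(L+l)}}{(q)_l(q)_{L+l}}\ch X(n-2l).
\end{equation}
Expand the right side using \eqref{sl2}. The coefficient of $\ch W(n-2k)$ is
\[
q^{-k(n-k)}\sum_{l=0}^k\frac{q^{l(L+l)}}{(q)_l(q)_{L+l}(q)_{k-l}}=\frac{q^{-k(n-k)}}{(q)_k(q)_{L+k}},
\]
by the finite Durfee rectangle identity, a limit of the $q$-Chu--Vandermonde sum~\cite{An}. By \eqref{chM}, equality holds throughout \eqref{squeeze}, and hence in \eqref{bound}.

Thus $M^+_k=\rho_kM^-_k$ is free over $A_{n-2k}$, and $N_k/N_{k+1}\cong\D(n-2k,M^+_k)$ is a direct sum of shifts of $X(n-2k)$. A direct sum with finite-dimensional graded components is also a direct product. So the vanishing of $\Ext^1$ between the modules $X(n')$ splits the filtration.
\end{proof}

\subsection{Completing the proof}
We may assume that $\g\ne\mathfrak{sl}_2$. Put $n=\lambda_i$ and $\mu_k=\lambda-k\alpha_i$, and set
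\[
G_k=q^{-k(n-k)}\qb{\lambda^{(i)}+k}{k}_q .
\]
For a module $E$ with weights at most $\lambda$, let $E^{\tp}=\bigoplus_kE_{\mu_k}$. This is a module for $\s[t]+\h[t]$.

By Lemma~\ref{basic},
\begin{equation}\label{Dtop}
\D(\lambda)^{\tp}=X(n)\otimes\bigotimes_{j\ne i}A_{\lambda_j}.
\end{equation}
If $\Phi_j$ is the universal polynomial of $A_{\lambda_j}$, then $\psi_j=\Phi_jS$ for $j\sim i$, and $\psi_j=\Phi_j$ for the other $j\neq i$.

\emph{The lower bound.} By \eqref{Xminus} and \eqref{Dtop}, $\overline{\D(\lambda)}_{\mu_k}$ is the ring of the scheme of monic polynomials $S$ of degree $k$ which divide $z^{\lambda_j+k}$ for all $j\sim i$. Only the smallest exponent matters. So this is the cohomology ring of the Grassmannian of $k$-planes in $\C^{\lambda^{(i)}+k}$, with its unit in grade $-k(n-k)$. Since $\T$ maps onto $\D(\lambda)$, we get $H(\overline\T_{\mu_k})\ge G_k$.

\emph{A comparison module.} Let $\mathcal C$ be the category of $(\s[t]+\h[t])$-modules with weights among the $\mu_k$, on which $\psi_j$ is a polynomial for every $j\ne i$. It contains $\T^{\tp}$, because $x_j^+[t]$ kills $\T^{\tp}$ for $j\ne i$.

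Choose $j_0\sim i$ with $\lambda_{j_0}=\lambda^{(i)}$, and let $J_0$ be the set of the other neighbours of $i$. In \eqref{Dtop}, omit the factors $A_{\lambda_j}$ and the actions of $h_j[t]$ for $j\in J_0$. Then apply $F_{\lambda_j}$ for each $j\in J_0$ in turn. By functoriality, each step retains the actions already present. We obtain an object $M$ of $\mathcal C$.

On a summand $X(n-2k)$ the functor $F_L$ acts as the functor $F_{L+k}$ of that summand. So Proposition~\ref{F} applies at each step. It shows that $M$ is a direct sum of shifts of the $X(n-2k)$ over $\s[t]$, and that
\[
M^-_k=A_k\otimes A_{n-2k}\otimes\bigotimes_{j\in J_0}A_{\lambda_j+k}\otimes\bigotimes_{j\notin J_0\cup\{i\}}A_{\lambda_j}.
\]
Multiplication of polynomials makes $A_k\otimes A_{\lambda_{j_0}}$ free over $A_{\lambda_{j_0}+k}$. Hence $M^-_k$ is free over $A_{\mu_k}$, on generators with Hilbert series $G_k$.

By Lemma~\ref{wfilt}, $M$ has a finite filtration which begins with $W(\lambda)^{\tp}$, and whose quotients are direct sums of shifts of the $W(\mu_k)^{\tp}$. The same is true of $\T^{\tp}$, by (T3).

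\emph{The upper bound.} Let $E$ be either $M$ or $\T^{\tp}$. We claim that $\Ext^1_{\mathcal C}(W(\mu_k)^{\tp},E)=0$ for all shifts. We have $\Ext^1_{\s[t]}(W(n-2k),E)=0$ by the dual of (T2) for $\mathfrak{sl}_2$. For $E=\T^{\tp}$ this uses $\bn(\mu_l)^{\tp}=\bn(n-2l)$, which follows from Lemma~\ref{basic}. So in any extension in $\mathcal C$, the generator of $W(\mu_k)^{\tp}$ has a preimage $v$ killed by $x_i^+[t]$. All the series $\psi_j$ act on $v$ as polynomials. Hence $v$ generates a quotient of
\[
W(n-2k)\otimes_{A_{n-2k}}A_{\mu_k}=W(\mu_k)^{\tp},
\]
and the extension splits.

By the claim, the identity of $W(\lambda)^{\tp}$ extends to maps $\T^{\tp}\to M\to\T^{\tp}$. The generalized kernel $E'$ of the composite is a direct summand of $\T^{\tp}$, and $E'_\lambda=0$. Suppose that $E'\ne0$. Take a nonzero vector of minimal grade in its highest weight space $E'_{\mu_k}$. This vector lies in $\T^+_{\mu_k}$ and has nonzero image in $\overline\T_{\mu_k}$, contrary to Lemma~\ref{minimal}.

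Hence $\T^{\tp}$ is a direct summand of $M$, and $H(\overline\T_{\mu_k})\le G_k$. Together with the lower bound and \eqref{mult}, this proves Theorem~\ref{main}(3).\qed

\section{Proof of Theorem~\ref{cover}}\label{s6}

\subsection{Reduction to the contravariant form}
Let $C$ be the cokernel of the map $W(\lambda)\to\D(\lambda)$ which is the identity of $A_\lambda$ in weight $\lambda$. Since $\lambda$ covers $\mu$, equation \eqref{chK} gives $K_\mu=K_\mu^+$. By Lemma~\ref{minimal} we therefore have $\overline\T_\mu=\overline{\D(\lambda)}_\mu$. The module $C$ has no weight greater than $\mu$. Hence $(\n^-[t]\D(\lambda))_\mu$ is the image of $W(\lambda)_\mu$, and
\begin{equation}\label{coker}
m^\nabla_{\lambda,\mu}=H(C_\mu/\m C_\mu).
\end{equation}

We use the following observation twice. Suppose that we impose $P_{j,r}=-c\,y^r$ for all $r\ge1$ in $A_{\lambda_j}[y]$, with $c$ a positive integer. This forces $z^{\lambda_j}(1-y/z)^{-c}$ to be a polynomial, and the resulting ring is $\C[y]/(y^{\lambda_j+1})$.

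\subsection{Simple roots}
Let $\Phi$ be the universal polynomial of $A_{\lambda_i}$. Then $W(\lambda)_\mu=A_\lambda[y]/(\Phi(y))$. The contravariant form is the trace form of this algebra, since
\[
(x_i^+\otimes t^k)(x_i^-\otimes t^l)w_\lambda=P_{i,k+l}w_\lambda .
\]
Therefore $C_\mu=A_\lambda[y]/(\Phi(y),\Phi'(y))$, with generator in grade $1-\lambda_i$.

Reducing modulo $\m$ imposes $P_{j,r}=a_{ji}y^r$ for all $j$ and $r$. For $j=i$ this says that $\Phi=z^{\lambda_i-2}(z-y)^2$, which places no condition on $y$. For $j\sim i$ it gives $y^{\lambda_j+1}=0$. So $m^\nabla_{\lambda,\mu}=q^{1-\lambda_i}[e_1]$ by \eqref{coker}.

For the second formula we compute
\[
m^\Delta_{\lambda,\mu}=H(\T_\mu)-H(\D(\lambda)_\mu)=\frac{m^\nabla_{\lambda,\mu}}{(q)_\mu}-\frac{(q^{1-\lambda_i}-1)[\lambda_i]}{(q)_\lambda}.
\]
It remains to substitute
\[
\frac{(q)_\mu}{(q)_\lambda}=\frac{\prod_{r=1}^v(1-q^{e_r})}{(1-q^{\lambda_i})(1-q^{\lambda_i-1})}.
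\]

\subsection{Highest roots of subdiagrams}
The restriction of $\lambda$ to $S$ is the highest root $\theta=\sum_{j\in S}\theta_j\alpha_j$. By Lemma~\ref{basic}(3), we have $C_\mu=C^S\otimes\bigotimes_{l\notin S}A_{\lambda_l}$, where $C^S$ is the analogous cokernel for $W_S(\theta)$.

The local Weyl module of weight $\theta$ is the adjoint module in grade $0$ together with a trivial module in grade $1$. So $C^S$ is cyclic over $A_\theta$ and is generated in grade $-1$. It has only the weight zero. Thus $h_i[t]$ kills it for $i\in S$, and on $C^S$ we have
\begin{equation}\label{solve}
P_{i,r}=\sum_{j\in S}a_{ij}p_{j,r},\qquad i\in S.
\end{equation}

If $S$ has type $D$ or $E$, then $A_\theta=\C[x]$. All fibres of $W_S(\theta)$ are obtained from the fibre at the origin by translating $t$. So $C^S$ has full support, and $C^S=\C[x]$. Equation \eqref{solve} gives $p_{j,r}=\theta_jx^r$. Put $y_j=x$ for all $j\in S$.

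If $S=\{1,\dots,k\}$ has type $A_k$, then $A_\theta=\C[x,y]$. For $x\ne y$ the fibre of $W_S(\theta)$ is irreducible~\cite{CP}. So the map to the dual is injective, $C^S$ is supported on $x=y$, and
\[
H(C^S)=\frac{q^{-1}-q}{(1-q)^2}.
\]
As $C^S$ is cyclic of projective dimension one, it is $\C[x,y]/((x-y)^2)$. Put $\eta=(y-x)/(k+1)$ and $y_j=x+j\eta$. Then $\eta^2=0$, and \eqref{solve} gives $p_{j,r}=y_j^r$.

In both cases a node $l\notin S$ is adjacent to at most one node $j\in S$. Reduction modulo $\m$ imposes $P_{l,r}=-\theta_jy_j^r$, and so it imposes $y_j^{\lambda_l+1}=0$. In types $D$ and $E$ this leaves $\C[x]/(x^e)$.

In type $A$, one relation of minimal degree leaves the ring $\C[x,\eta]/(\eta^2,y_j^e)$. Its Hilbert series is $(1+q)[e]$, and its top degree is spanned by $\eta y_j^{e-1}$. Relations of degree greater than $e$ already hold in it. For $j'\ne j$ we have $y_{j'}^e=e(j'-j)\eta y_j^{e-1}$, so a second relation of degree $e$ at $j'$ removes the top degree. By \eqref{coker}, this proves part (2).\qed

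\section{Fundamental tilting modules for the orthogonal algebras}\label{s7}

We finish with a family of tilting modules whose characters can be computed in full. Let $\g=\mathfrak{so}(V)$ and $\ell=\infty$. Let $\omega_k$ be a fundamental weight which is not a spin weight, so that $V(\omega_k)=\bigwedge^kV$, and put $\omega_0=0$. By~\cite{CM}, $\Delta(\omega_k)$ consists of $\bigwedge^{k-2a}V$ in grade $a$, for $0\le a\le k/2$.

We use a Howe dual pair~\cite{Ho}. Let $U$ be a hyperbolic plane, so that $\bigwedge V$ is the spin module for $\mathfrak{so}(V\otimes U)$. The self-adjoint operators on $U$ are spanned by the identity and two square-zero operators $E$ and $F$. For $x\in\g$, the elements $x\otimes E$ and $x\otimes F$ act on $\bigwedge V$ as nonzero multiples of the wedge product with the $2$-form $x$ and of the contraction with it, respectively.

Let $u$ and $v$ be commuting variables of grade one. Powers of a single operator commute, so
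\[
x\otimes t^r\mapsto x\otimes(t+uF+vE)^r
\]
defines an action of $\g[t]$ on $\bigwedge V\otimes\C[t,u]\otimes\big(\C[v^{\pm1}]/v\C[v]\big)$. The action preserves the subspace
\[
\mathbb E_k=\bigoplus_{a,b\ge0,\ a+b\le k/2}\ {\textstyle\bigwedge}^{k-2a-2b}V\otimes u^av^{-b}\,\C[t].
\]

\begin{Theorem}
We have $T(\omega_k,0)^\vee\cong\mathbb E_k$. For $0\le a\le k/2$,
\[
m^\Delta_{\omega_k,\omega_{k-2a}}=\frac{q^a}{1-q},\qquad
m^\nabla_{\omega_k,\omega_{k-2a}}=\begin{cases}q^{-a}&\text{if }2a<k,\\ q^{-a}/(1-q)&\text{if }2a=k.\end{cases}
\]
All other multiplicities are zero.
\end{Theorem}

\begin{proof}
Filter $\mathbb E_k$ by $b$. On the $b$-th layer $v$ acts by zero, so $x\otimes t^r$ acts as $t^r(x\otimes1)+rt^{r-1}u(x\otimes F)$. If $2b<k$, the layer is generated by its highest weight vector of lowest grade, and its character is $q^{-b}\ch W(\omega_{k-2b})$. Hence it is a shift of $W(\omega_{k-2b})$. If $2b=k$, it is the trivial module $v^{-b}\C[t]$.

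Next filter $\mathbb E_k$ by the powers of the ideal $(t,u)$. Each layer is a direct sum of the modules
\[
u^at^c\bigoplus_b{\textstyle\bigwedge}^{k-2a-2b}V\otimes v^{-b},
\]
on which $x\otimes t$ acts as $v(x\otimes E)$. Every nonzero submodule of such a module contains its one-dimensional top weight space. So the module embeds in a shift of $\bn(\omega_{k-2a})$ by \eqref{univ}, and the dimensions agree. Thus $\mathbb E_k^\vee$ is tilting, with the stated multiplicities.

The top weight space of $\mathbb E_k$ is cyclic and generated in grade zero. By (T1), $\mathbb E_k=T(\omega_k,0)^\vee\oplus E'$ with $E'_{\omega_k}=0$. If $E'\ne0$, its maximal weight space contains a highest weight vector which is not in $\n^-[t]\mathbb E_k$.

By the second filtration, the highest weight vectors of weight $\omega_{k-2a}$ have Hilbert series $q^a/(1-q)$. So they are exactly the products of $u^a\C[t]$ with the highest weight vector of $\bigwedge^{k-2a}V$. These vectors lie in the submodule $W(\omega_k)$ given by $b=0$. For $a>0$ they therefore lie in $\n^-[t]\mathbb E_k$. Hence $E'=0$.
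\end{proof}

\subsection*{Index of notation}
\mbox{}

Section 1: $\Gamma_\ell$, $T_\ell(\lambda)$, $m^\nabla_{\lambda,\mu}$, $m^\Delta_{\lambda,\mu}$, $(q)_k$, $d(\lambda,\beta)$, $\lambda^{(i)}$.

Section 2: $H(M)$, $\Lambda$, $\m$, $\psi_i$, $A_\nu$, $P_{i,r}$, $M^\vee$, $M^\pm_\nu$, $\overline M_\nu$, $W(\nu)$, $\bn(\nu)$, $\D(\nu,Y)$, $B_\gamma$, $p_{i,r}$, $\T$.

Section 3: $[e]$, $(q)_\mu$, $\D_\ell$, $K$.

Section 5: $X(n)$, $M_k$, $M^{(k)}$, $F_L$, $E^{\tp}$.

\end{document}
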